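# How Wild is $\mathcal S(n)$?

Claude

*Autonomous unpublished manuscript*

## The Number of Parameters for Invariant Subspaces of Nilpotent Operators.

**Abstract.** Let $\mathcal S(n)$ be the category of pairs $(U,V)$, where $V$ is a finite-dimensional vector space with an operator $T$ satisfying $T^n=0$, and $U$ is an invariant subspace. The base field is algebraically closed of characteristic zero. For $n\ge 7$ this category is wild. We determine how wild: the pairs with $\dim U=u$ depend on exactly
$$1+\Bigl\lfloor \frac{n-6}{12n}\,u^2-\frac{r(n-r)}{2n}\Bigr\rfloor$$
parameters, where $r$ is the remainder of $u$ modulo $n$.

This follows from a closed formula for the modality of an arbitrary parabolic subgroup of $\mathrm{GL}_m$ acting on its nilradical. The proof compares every case with the tame category $\mathcal S(6)$. We lift a generic endomorphism to a matrix over the local ring of a cusp, show that its eigenvalues cannot be too close to each other, and distribute them into six groups.

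## 1. Introduction.

### (1.1) Basic concepts.

Throughout, $k$ is an algebraically closed field of characteristic zero. We follow the notation of Ringel and Schmidmeier [RS]. Thus $\mathcal N(n)$ is the category of finite-dimensional modules over $\Lambda=k[T]/\langle T^n\rangle$, with indecomposables $[1],\dots,[n]$. The objects of $\mathcal S(n)$ are the pairs $(U,V)$ with $V\in\mathcal N(n)$ and $U\subseteq V$ a submodule. We write $|V|$ for the dimension of $V$.

Let a connected algebraic group act on a constructible set $Z$, and let $Z_j$ be the union of the orbits of dimension $j$. The *number of parameters*, or *modality*, of $Z$ is
$$\mu(Z)=\max_j\,(\dim Z_j-j).$$
The group $\operatorname{Aut}V$ acts on the variety $\operatorname{Gr}(V,u)$ of $u$-dimensional invariant subspaces of $V$. Its orbits are the isomorphism classes of the pairs $(U,V)$ with $|U|=u$. We put
$$\mu(n,u)=\max_{V\in\mathcal N(n)}\mu(\operatorname{Gr}(V,u)).$$

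The category $\mathcal S(n)$ is of finite type for $n\le5$, tame for $n=6$, and wild for $n\ge7$, see [RS1]. In [RS], many one-parameter families and a two-parameter family are constructed, and Section 16.6 there asks about the wild families. Our aim is to find the size of the largest families.

### (1.2) The number of parameters for $\mathcal S(n)$.

**Theorem 1.1.** *Let $n\ge7$ and $u\ge1$, and let $r$ be the remainder of $u$ modulo $n$. Then*
$$\mu(n,u)=1+\Bigl\lfloor \frac{n-6}{12n}\,u^2-\frac{r(n-r)}{2n}\Bigr\rfloor .$$
*The maximum is attained for $V=[1]^u\oplus[2]^u\oplus\dots\oplus[n]^u$.*

Here are some values.

| $u$ | 5 | 6 | 7 | 8 | 11 | 12 | 14 | 18 | 21 | 42 |
|---|---|---|---|---|---|---|---|---|---|---|
| $n=7$ | 0 | 1 | 1 | 1 | 1 | 2 | 3 | 4 | 6 | 22 |
| $n=8$ | 0 | 1 | 1 | 2 | 2 | 3 | 4 | 7 | 9 | 37 |
| $n=12$ | 0 | 1 | 1 | 2 | 5 | 7 | 8 | 13 | 18 | 73 |

In particular, the $\mathbb P^1$-families with $|U|=6$ and the $\mathbb P^2$-family with $|U|=8$ in [RS] have subspaces of the least possible dimension. In $\mathcal S(7)$, two parameters first occur for $|U|=12$.

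### (1.3) The boundary distance.

Let $V\ne0$ have $b$ Jordan blocks. Put $w=|V|-u$ and $\omega=nb-|V|$. All pairs in $\operatorname{Gr}(V,u)$ have the same support $(u/b,w/b)$ in the triangle $\mathbb T(n)$ of [RS]. Its boundary distance is $\partial=\min(u,w,\omega)/b$.

**Theorem 1.2.** *For $n\ge 7$,*
$$\mu(\operatorname{Gr}(V,u))\ \le\ \mu(n,b\partial)\ \le\ 1+\frac{n-6}{12n}\,b^2\partial^2 .$$

### (1.4) Parabolic subgroups.

Let $\mathbf d=(d_1,\dots,d_t)$ be a vector of non-negative integers with sum $|\mathbf d|=m$. Let $P\subseteq\mathrm{GL}_m$ be the parabolic subgroup with block sizes $d_i$, and let $\mathfrak u$ be the nilradical of its Lie algebra. We write $\mu(\mathbf d)$ for the modality of $P$ on $\mathfrak u$.

Let $h$ be the largest integer $h\ge 0$ with $\sum_i\min(d_i,h)\ge6h$. The *core* of $\mathbf d$ is the vector $\mathbf f$ with $f_i=\min(d_i,h)$. Define
$$Q(\mathbf f)=\tfrac1{12}|\mathbf f|^2-\tfrac12\sum_i f_i^2 .$$

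**Theorem 1.3.** *Let $\mathbf d$ have exactly $t_0$ non-zero entries, and let $\mathbf f$ be its core. Then*
$$\mu(\mathbf d)=\begin{cases}0&\text{if } t_0\le5,\\ \text{the smallest non-zero entry of }\mathbf d&\text{if } t_0=6,\\ 1+\lfloor Q(\mathbf f)\rfloor&\text{if } t_0\ge7.\end{cases}$$

For example, seven blocks of size $6j$ have modality $21j^2+1$. The vector $(9,9,9,9,9,3,2)$ has core $(5,5,5,5,5,3,2)$ and modality $7$.

Up to rounding, $-Q$ is the Tits form of the star with arms of lengths $2,3,t$, evaluated with the two short arms as balanced as possible. So Theorem 1.3 has the shape of Kac's formula for the number of parameters of quiver representations [K]. However, no quiver describes all the objects: for $n\ge7$ there are objects which are not even gradable [RS, Section 14].

### (1.5) The general context.

The classification of the pairs $(U,V)$ is the linear version of Birkhoff's problem on subgroups of finite abelian groups. The case of length six over an arbitrary uniserial ring was recently settled by Schlegel [Sc]. The weight type $(2,3,n)$ enters the subject through the work of Kussin, Lenzing and Meltzer [KLM].

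The modality of parabolic subgroups was studied by Popov and Röhrle [PR]. Hille and Röhrle [HR] proved that it is zero precisely for at most five blocks, and six blocks give a tame problem [DR]. Beyond this, the literature I know contains lower bounds [Rö] and computations in small rank [JR, PS].

For $\mathbf d=(1,\dots,1)$, the value in Theorem 1.3 corresponds to Higman's lower bound for the class number of unitriangular groups [H]; see [So, L] for that problem. This special case needs little of what follows. The difficulty lies with large blocks, which have to be cut into pieces. For seven blocks of size $6j$, our method without cutting gives only the bound $36j^2$.

Several ingredients are borrowed. Section 2.2 is the linear version of the valuated groups of Richman and Walker [RW]. Section 3 combines Higman's count with an argument of Vinberg [V]. Lemma 4.1 is the usual change of variables for arcs [DL]. Root valuations are used as in [GKM], and Section 6 starts from Graham's rule of placing the largest items first [G].

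### (1.6) Outline of the paper.

Section 2 translates the problem and extracts what we need from $\mathcal S(6)$. Section 3 constructs the families. The upper bound takes three steps. Section 4 shows that any distribution of certain eigenvalues into six bins yields a bound. Section 5 shows that these eigenvalues are well separated. Section 6 finds a good distribution. The theorems are deduced in Section 7.

## 2. Preliminaries.

### (2.1) Counting parameters.

By Rosenlicht's theorem and noetherian induction, $Z$ has a constructible subset which meets each orbit in a non-empty finite set. Any such subset has dimension $\mu(Z)$. We use the following standard facts.

- If a constructible relation induces a map with finite fibres from the orbits in $Z$ to the orbits in $Z'$, then $\mu(Z)\le\mu(Z')$.
- The direct sums of members of two families depend on at most the sum of the two numbers of parameters.
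- If $G$ is the acting group, the set of pairs $(g,z)$ with $gz=z$ has dimension $\dim G+\mu(Z)$.

### (2.2) Filtered modules.

A *filtered module* of type $\mathbf d=(d_1,\dots,d_n)$ is a vector space $M$ with an operator $T$ and a flag $M=M(0)\supseteq\dots\supseteq M(n)=0$, such that $TM(i-1)\subseteq M(i)$ and $|M(i-1)/M(i)|=d_i$. The isomorphism classes of type $\mathbf d$ are the $P$-orbits on $\mathfrak u$.

To a pair $X=(U,V)$ we attach the filtered module $\Phi X=U$, with $U(i)=U\cap T^iV$.

**Lemma 2.1.** *The functor $\Phi$ is full. Every filtered module of dimension $u$ with $n$ steps comes from a subspace of $\bigoplus_{i=1}^n[i]^u$.*

*Proof.* Let $f:U\to V'$ be $T$-linear with $f(U\cap T^iV)\subseteq T^iV'$ for all $i$. We extend $f$ to $V$, one dimension at a time. Take $v\notin U$ with $Tv\in U$. Choose $v$ within its coset such that $v\in T^jV$ with $j$ maximal. Then $f(Tv)=Tv'$ for some $v'\in T^jV'$, and we put $f(v)=v'$. If $v+x\in T^iV$ with $x\in U$, then $i\le j$, so both $v$ and $x$ lie in $T^iV$. Hence the extension satisfies the same condition as $f$.

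Now let $M$ be a filtered module of dimension $u$. The module $M/M(i)$ is killed by $T^i$, so it embeds into $[i]^u$. Together these maps embed $M$ into $V=\bigoplus_i[i]^u$. An element of $M\cap T^jV$ has image zero in $[j]^u$, so it lies in $M(j)$. Conversely, an element of $M(j)$ has image zero in $[i]^u$ for $i\le j$. For $i>j$ its image is killed by $T^{i-j}$, hence lies in $T^j[i]^u$. $\square$

Since $\Phi$ is full and dense, it induces a bijection between the isomorphism classes of indecomposable pairs with $U\neq0$ and those of indecomposable filtered modules. The summands of a pair $X$ with zero subspace are determined by $\Phi X$ and $V$. Thus two invariant subspaces of the same $V$ are conjugate if and only if their filtered modules are isomorphic. Therefore
$$\mu(n,u)=\max\{\mu(\mathbf d)\mid \mathbf d\in\mathbb N_0^n,\ |\mathbf d|=u\},\tag{1}$$
and the maximum defining $\mu(n,u)$ is attained for $V=\bigoplus_i[i]^u$.

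### (2.3) The category $\mathcal S(6)$. (A report, and a consequence.)

We need two known results. Let $\tau$ be the Auslander–Reiten translation of $\mathcal S(6)$.

**(A)** For each $u\ge1$, all but finitely many indecomposable objects $X$ of $\mathcal S(6)$ with $|U|=u$ belong to finitely many one-parameter families. All but finitely many lie in homogeneous tubes, and so satisfy $\tau X\cong X$. See [RS1, (0.1.1), (0.1.2), (0.1.4), (0.3)] and [RS, Section 11.1].

**(B)** If $X=(U,V)$ is indecomposable and not projective, then the global space of $\tau X$ is the direct sum of $V/U$ and a free module. See [RS2, Theorem 5.1] and [RS, Section 3.1].

Write $\mathfrak g$ and $\mathfrak p$ for the Lie algebras of $G=\mathrm{GL}_m$ and $P$. Define
$$\delta(\mathbf d)=\dim\{(y,x)\in\mathfrak p\times\mathfrak u\mid y\text{ nilpotent},\ [y,x]=0\}-\dim\mathfrak p .$$

**Lemma 2.2.** *Let $0\ne\mathbf D\in\mathbb N_0^6$. Then $\delta(\mathbf D)\le0$. If the six entries of $\mathbf D$ are not all equal, then $\delta(\mathbf D)\le-1$.*

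*Proof.* Let $X=(U,V)$ and $W=V/U$. The type of $\Phi X$ satisfies
$$d_1+\dots+d_i=|V/T^iV|-|W/T^iW|.$$
If $\tau X\cong X$, then (B) gives $V\cong W\oplus[6]^j$, so the type is $(j,\dots,j)$. By (A), the indecomposable filtered modules with six steps and given type depend on at most one parameter. They are finite in number unless the type is constant.

If $x\in\mathfrak u$ has $c$ indecomposable summands, counted with multiplicity, then the nilpotent elements have codimension $c$ in $\operatorname{End}x$. So $\delta(\mathbf D)$ is the maximum over $c$ of the number of parameters of the modules with $c$ summands, minus $c$. Each summand contributes at most $1-1$. A summand of non-constant type contributes $0-1$. $\square$

### (2.4) The dual action.

The trace form identifies $\mathfrak g/\mathfrak p$ with the dual of $\mathfrak u$. For $y\in\mathfrak p$, the kernels of $\operatorname{ad}y$ on $\mathfrak u$ and on $\mathfrak g/\mathfrak p$ have the same dimension. Hence *both $\mu(\mathbf d)$ and $\delta(\mathbf d)$ may be computed with $\mathfrak g/\mathfrak p$ in place of $\mathfrak u$.*

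For $\xi\in\mathfrak g/\mathfrak p$, the space
$$\operatorname{End}\xi=\{y\in\mathfrak p\mid[y,\xi]=0\text{ in }\mathfrak g/\mathfrak p\}$$
is an associative algebra. Its group of units is the stabilizer of $\xi$. We call $\xi$ *indecomposable* if this algebra is local. Let $\iota(\mathbf d)$ be the number of parameters of the indecomposable elements, and $\iota(\mathbf d)=0$ if there are none.

An idempotent $\varepsilon\in\operatorname{End}\xi$ splits the flag. For any representative of $\xi$, both $\varepsilon\xi(1-\varepsilon)$ and $(1-\varepsilon)\xi\varepsilon$ lie in $\mathfrak p$. Hence $\varepsilon$ also splits $\xi$, and
$$\mu(\mathbf d)\le\max\Bigl\{\sum_j\iota(\mathbf d^{(j)})\ \Big|\ \sum_j\mathbf d^{(j)}=\mathbf d\Bigr\}.\tag{2}$$

## 3. Construction of families.

**Proposition 3.1.** *Let $\mathbf g^{(1)},\dots,\mathbf g^{(c)}$ be non-negative integral vectors with $|\mathbf g^{(j)}|\ge6$ and $\sum_j\mathbf g^{(j)}\le\mathbf d$. Then*
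$$\mu(\mathbf d)\ge\sum_j\bigl(1+\lfloor Q(\mathbf g^{(j)})\rfloor\bigr).$$

*Proof.* Choose a basis adapted to the flag, and give each basis vector a degree. Let $\mathfrak u_1$ be the part of $\mathfrak u$ of degree $1$. Let $P_0$ be the part of $P$ of degree $0$, with Lie algebra $\mathfrak p_0$. For $x\in\mathfrak u_1$ we have $[\mathfrak p,x]\cap\mathfrak u_1=[\mathfrak p_0,x]$. So the $P_0$-orbits are open in $Px\cap\mathfrak u_1$, and there are only finitely many of them. Thus $\mu(\mathbf d)$ is at least the modality of $P_0$ on $\mathfrak u_1$.

Divide the basis into subsets of types $\mathbf g^{(j)}$ and single vectors. Give different subsets degrees which are far apart. The scalars on each subset act trivially on $\mathfrak u_1$. So it suffices to grade one subset of type $\mathbf g$ in such a way that its contribution to $\dim\mathfrak u_1-\dim\mathfrak p_0$ is at least $\lfloor Q(\mathbf g)\rfloor$.

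Let $g=|\mathbf g|$. List the $g$ vectors in the order of the layers of the flag. Give the first $a_0$ of them degree $0$, the next $a_1$ degree $1$, then $a_2$ degree $2$, and the last $a_3$ degree $3$. Suppose that $e_{ij}$ vectors of layer $i$ have degree $j$. The contribution is
$$\sum_ja_ja_{j+1}-\sum_{i,j}e_{ij}e_{i,j+1}-\tfrac12\sum_ja_j^2-\tfrac12\sum_{i,j}e_{ij}^2\ \ge\ \sum_ja_ja_{j+1}-\tfrac12\sum_ja_j^2-\tfrac12\sum_ig_i^2 .$$
There is the identity
$$2\sum_ja_ja_{j+1}-\sum_ja_j^2=g^2-\bigl[(a_0+a_2)^2+(a_1+a_3)^2\bigr]-\bigl[(a_0+a_3)^2+a_1^2+a_2^2\bigr].$$
Since $\lfloor g/2\rfloor\ge\lceil g/3\rceil$, we can choose the $a_j\ge0$ so that both $(a_0+a_2,\,a_1+a_3)$ and $(a_0+a_3,\,a_1,\,a_2)$ have entries differing by at most one. The two brackets are then at most $\frac{g^2}2+\frac12$ and $\frac{g^2}3+\frac23$. So the contribution is an integer which is at least $Q(\mathbf g)-\frac7{12}$. $\square$

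## 4. Regrouping eigenvalues.

### (4.1) Flags over the dual numbers.

Let $Y_{\mathbf d}$ be the variety of pairs $(\psi,F)$, where $\psi\in\mathfrak g$ and $F$ is a $\psi$-stable flag of type $\mathbf d$. It has dimension $m^2$ and is covered by open affine spaces. Let $\varphi_{\mathbf d}:Y_{\mathbf d}\to\mathfrak g$ be the projection. Up to a unit, its Jacobian determinant at $(\psi,F)$ is the determinant of $\operatorname{ad}\psi$ on the tangent space of the flag variety at $F$. This is the product of the differences $\lambda_a-\lambda_b$, taken over the unordered pairs of eigenvalues of $\psi$ which belong to different layers of $F$.

An *$l$-jet* is a point with values in $k[s]/\langle s^{l+1}\rangle$, and an *arc* is a point with values in a power series ring. Let $C_{\mathbf d}$ be the set of $1$-jets $(y,F)$ of $Y_{\mathbf d}$ for which $y$ is a *constant* nilpotent matrix.

The $1$-jets of flags form the bundle $G\times_P(\mathfrak g/\mathfrak p)$. If $F_0$ is the standard flag, then a constant matrix $y$ preserves $(1+s\xi)F_0$ if and only if $y\in\operatorname{End}\xi$. Therefore
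$$\dim C_{\mathbf d}=m^2+\delta(\mathbf d).\tag{3}$$

An arc $(\psi,F)$ lies over $C_{\mathbf d}$ if and only if $\psi$ has nilpotent constant term and no linear term. In particular, its entries lie in the complete local ring of a cusp. *This condition does not involve the flag.* We will keep $\psi$ and change $F$.

**Lemma 4.1.** *Let $\varphi$ be a polynomial map from an affine space to itself. Let $\gamma$ be an arc at which the Jacobian determinant has order $N$, and let $l\ge2N+1$.*

(a) *The $l$-jets which agree with $\gamma$ modulo $s^{l+1-N}$ and have the same image as $\gamma$ form an affine space of dimension $N$.*

(b) *If $\eta$ is an arc with $\eta\equiv\varphi(\gamma)$ modulo $s^{l+1}$, then $\eta=\varphi(\gamma')$ for some arc $\gamma'$ which agrees with $\gamma$ modulo $s^{l+1-N}$.*

*Proof.* Modulo $s^{l+1}$ we have $\varphi(\gamma+s^{l+1-N}v)\equiv\varphi(\gamma)+s^{l+1-N}d\varphi_\gamma(v)$. By the Smith normal form, the kernel of $d\varphi_\gamma$ modulo $s^N$ has dimension $N$. This is (a). Assertion (b) is Hensel's lemma. $\square$

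### (4.2) The generic endomorphism.

Fix $\mathbf d$ such that $\mathfrak g/\mathfrak p$ contains indecomposable elements. Choose an irreducible, locally closed, $P$-stable set $Z$ of indecomposable elements, with orbits of constant dimension and with $\mu(Z)=\iota(\mathbf d)$.

For $\xi\in Z$, the radical of $\operatorname{End}\xi$ is its subspace of trace zero. These radicals form a vector bundle over $Z$. So the part $C$ of $C_{\mathbf d}$ lying over $G\times_PZ$ is irreducible, and
$$\dim C=m^2+\iota(\mathbf d)-1.\tag{4}$$

Let $F$ be the generic arc of flags lying over $G\times_PZ$. It is defined over some algebraically closed field $L_0\supseteq k$. Write $F=gF_0$ with $g\in\mathrm{GL}_m(L_0[[s]])$.

Let $\operatorname{End}F$ be the algebra of matrices over $L_0[[s]]$ which preserve $F$ and have no linear term. It contains $s^2g\,\mathfrak p[[s]]\,g^{-1}$. The quotient by this ideal is the local algebra of constant matrices preserving the $1$-jet of $F$. Thus
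$$\operatorname{End}F=L_0\cdot1\oplus\operatorname{End}_+F,$$
where $\operatorname{End}_+F$ consists of the elements with nilpotent constant term.

Take a topological basis $x_1,x_2,\dots$ of $\operatorname{End}_+F$ over $L_0$. Take indeterminates $t_1,t_2,\dots$, and put
$$\psi=\sum_jt_jx_j .$$
From now on, all scalars are extended to an algebraic closure $L$ of $L_0(t_1,t_2,\dots)$. By construction, the $l$-jet of $(\psi,F)$ has transcendence degree $\dim C+(l-1)m^2$ over $k$.

The eigenvalues $\lambda_1,\dots,\lambda_m$ of $\psi$ are Puiseux series in $s$; we call them the *roots*. Let $\operatorname{val}$ be the valuation with $\operatorname{val}s=1$. All roots have positive valuation. They are pairwise distinct, since $\psi$ specializes to $s^2g\Delta g^{-1}$ for any constant diagonal matrix $\Delta$.

An orbit of roots under the Galois group over $L((s))$ is called a *branch*. Each branch belongs to one layer of $F$, and the branches of layer $i$ contain $d_i$ roots in total. Each root in a branch of size $e$ generates the field $L((s^{1/e}))$.

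### (4.3) The comparison with six steps.

Distribute the branches into six bins. Let $\mathbf D\in\mathbb N_0^6$ record the numbers of roots in the bins. The *cost* of the distribution is
$$\sum_{\{a,b\}\text{ in the same bin}}\operatorname{val}(\lambda_a-\lambda_b)\ -\sum_{\{a,b\}\text{ in the same layer}}\operatorname{val}(\lambda_a-\lambda_b),$$
where both sums run over unordered pairs of distinct roots.

**Proposition 4.2.** *For every distribution, $\iota(\mathbf d)\le1+\delta(\mathbf D)+\mathrm{cost}$.*

*Proof.* The branches correspond to the irreducible $\psi$-stable subspaces of $L((s))^m$. Summing them bin by bin, and intersecting the partial sums with $L[[s]]^m$, we get a $\psi$-stable flag $F'$ of type $\mathbf D$. The arc $(\psi,F')$ lies over $C_{\mathbf D}$.

Let $N$ and $N'$ be the orders of the Jacobian determinants of $\varphi_{\mathbf d}$ at $(\psi,F)$ and of $\varphi_{\mathbf D}$ at $(\psi,F')$. By (4.1), the cost is $N-N'$. Fix a large $l$, and let $\vartheta$ be the transcendence degree over $k$ of the $l$-jet of $\psi$.

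Since its eigenvalues are distinct, $\psi$ preserves only finitely many flags over $L[[s]]$. By Lemma 4.1, the $l$-jets of $Y_{\mathbf d}$ which lie over the $l$-jet of $\psi$ and have Jacobian order $N$ form a finite union of affine spaces of dimension $N$. Hence
$$\vartheta\ge\dim C+(l-1)m^2-N .$$

On the other hand, let $A$ be the set of $l$-jets of $Y_{\mathbf D}$ which lie over $C_{\mathbf D}$ and have Jacobian order $N'$. It is constructible, defined over $k$, and of dimension at most $\dim C_{\mathbf D}+(l-1)m^2$. By Lemma 4.1(a), all non-empty fibres of $\varphi_{\mathbf D}$ on $A$ have dimension at least $N'$. The $l$-jet of $\psi$ lies in the image of $A$. Hence
$$\vartheta\le\dim C_{\mathbf D}+(l-1)m^2-N' .$$
Now use (3) and (4). $\square$

## 5. The roots are well separated.

A branch cannot be cut, so large branches obstruct an even distribution. We will show that they compensate by having small valuations.

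### (5.1) A self-dual algebra.

Let $\mathfrak l=\mathfrak p/\mathfrak u$ be the product of the diagonal matrix blocks. Conjugation by $g^{-1}$ maps $\operatorname{End}F$ into $\mathfrak p[[s]]$. Let $\mathfrak A$ and $\mathfrak A_+$ be the images of $\operatorname{End}F$ and $\operatorname{End}_+F$ in $\mathfrak l[[s]]$. Then
$$\mathfrak A=L\cdot1\oplus\mathfrak A_+\qquad\text{and}\qquad s^2\mathfrak l[[s]]\subseteq\mathfrak A_+ .$$
For matrices $x,x'$ over $L((s))$, let $\langle x,x'\rangle$ be the coefficient of $s$ in $\operatorname{tr}(xx')$.

**Lemma 5.1.** *If $c\in\mathfrak l((s))$ satisfies $\langle c,\mathfrak A\rangle=0$, then $c\in\mathfrak A$.*

*Proof.* Since $c$ is orthogonal to $s^2\mathfrak l[[s]]$, it lies in $\mathfrak l[[s]]$. So we may work modulo $s^2$, where the form is non-degenerate on the space of all matrices. The constant matrices form their own orthogonal space, and so does the conjugate $\mathfrak c=g^{-1}\mathfrak g\,g$. The orthogonal space of $\mathfrak p[s]$ is $\mathfrak u[s]$.

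Modulo $s^2$, the algebra $\mathfrak A$ is the image of $\mathfrak c\cap\mathfrak p[s]$. A lift of $c$ to $\mathfrak p[s]$ is orthogonal to this intersection, so it lies in $\mathfrak c+\mathfrak u[s]$. Hence it lies in $(\mathfrak c\cap\mathfrak p[s])+\mathfrak u[s]$. $\square$

### (5.2) The estimates.

**Proposition 5.2.**

(a) *If a branch has size $e\ge2$ and its roots have valuation $\nu$, then $e\nu\le(e+1)/2$.*

(b) *Let $\lambda_a$ and $\lambda_b$ belong to different branches, and let $q$ be a common divisor of the sizes of these branches. Then $\operatorname{val}(\lambda_a-\lambda_b)\le\lceil q/2\rceil/q$.*

*Proof.* Let $\bar\psi\in\mathfrak A_+$ be the image of $\psi$. Let $\pi_a$ be its spectral projection for $\lambda_a$; it has rank one.

The derivation $\partial/\partial t_j$ extends to $L$. It acts coefficientwise on Puiseux series, and it does not decrease valuations. It sends $\bar\psi$ to the image $\bar x_j$ of $x_j$, and therefore sends $\lambda_a$ to $\operatorname{tr}(\pi_a\bar x_j)$. Since the $\bar x_j$ span $\mathfrak A_+$ topologically, every $x\in\mathfrak A_+$ satisfies
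$$\operatorname{val}\operatorname{tr}(\pi_ax)\ge\operatorname{val}\lambda_a,\qquad \operatorname{val}\operatorname{tr}\bigl((\pi_a-\pi_b)x\bigr)\ge\operatorname{val}(\lambda_a-\lambda_b).\tag{5}$$

Let $\Gamma$ be the Galois group of $L((s^{1/m!}))$ over $L((s))$. Averaging over $\Gamma$, denoted by $\operatorname{av}$, produces elements of $\mathfrak l((s))$.

(a) Suppose that the integer $e\nu$ exceeds $(e+1)/2$. Put $j=\lceil e/2\rceil$. Then $0<j<e$ and $1-\nu<j/e<\nu$. Take a root $\lambda_a$ of the branch and put
$$c=\operatorname{av}(s^{j/e}\pi_a).$$
For $x\in\mathfrak A_+$, the trace of $cx$ has valuation at least $j/e+\nu>1$, by (5). Also $\operatorname{tr}c=0$, since $0<j<e$. By Lemma 5.1, $c\in\mathfrak A$. All eigenvalues of $c$ are zero or have positive valuation, so $c\in\mathfrak A_+$.

But $\operatorname{tr}(\pi_ac)=s^{j/e}/e$ has valuation less than $\nu$. This contradicts (5).

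(b) Put $j=\lceil q/2\rceil$ and suppose that $\operatorname{val}(\lambda_a-\lambda_b)>j/q$. Let
$$c=\operatorname{av}\bigl(s^{j/q}(\pi_a-\pi_b)\bigr).$$
For $x\in\mathfrak A_+$, the trace of $cx$ has valuation greater than $2j/q\ge1$, by (5). Also $\operatorname{tr}c=0$. As before, $c\in\mathfrak A_+$.

Let $e$ and $e'$ be the sizes of the two branches. Since $q$ divides both, the stabilizers of $\lambda_a$ and of $\lambda_b$ in $\Gamma$ fix $s^{1/q}$. Hence
$$\operatorname{tr}\bigl((\pi_a-\pi_b)c\bigr)=\Bigl(\frac1e+\frac1{e'}\Bigr)s^{j/q}.$$
Its valuation is $j/q$, which contradicts (5). $\square$

### (5.3) The order of a branch.

The *order* $\nu$ of a branch $\beta$ of size $e$ is the valuation of its roots if $e\ge2$, and is $1$ if $e=1$. In all cases, the roots of $\beta$ have valuation at least $\nu$, and $e\nu\le(e+1)/2$.

Let $q$ be the denominator of $\nu$ in lowest terms; it divides $e$. Define
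$$\eta=0\quad\text{if }\nu\ge\tfrac12,\qquad\qquad\eta=\frac1q\Bigl(\frac{q+1}{2q}-\nu\Bigr)\quad\text{if }\nu<\tfrac12 .$$

**Corollary 5.3.** *For every root $\lambda_b$ outside $\beta$,*
$$\sum_{a\in\beta}\operatorname{val}(\lambda_a-\lambda_b)\le e(\nu+\eta).$$

*Proof.* For $e=1$, apply Proposition 5.2(b) with $q=1$. Now let $e\ge2$. A term exceeds $\nu$ only if $\lambda_a$ and $\lambda_b$ have the same leading term. In that case $q$ also divides the size of the branch of $\lambda_b$, so the term is at most $\lceil q/2\rceil/q$.

If $\nu\ge\frac12$, this number is at most $\nu$. If $\nu<\frac12$, note that the leading terms of the roots in $\beta$ take $q$ values, each one $e/q$ times. So at most $e/q$ terms exceed $\nu$. $\square$

For $\nu<\frac12$ we have $q\ge3$ and $\frac1q\le\nu\le\frac{q-1}{2q}$. This gives
$$\tfrac12-\nu-\eta\ \ge\ \frac{q-2}{2q^2},\qquad\qquad\nu+6\eta\le1.\tag{6}$$
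The first inequality follows from the upper bound for $\nu$. For the second, write
$$\nu+6\eta=\nu\Bigl(1-\frac6q\Bigr)+\frac{3(q+1)}{q^2}.$$
For $3\le q\le5$ this is at most $(4q-3)/q^2\le1$. For $q\ge6$ it is at most $\frac12+\frac3{q^2}$.

## 6. Filling six bins.

The order of the layers plays no role in this section. We renumber them, adding zeros if necessary, so that $t\ge6$ and $d_1\ge d_2\ge\dots\ge d_t$. Let $h$ and $\mathbf f$ be as in (1.4), and put $\rho=|\mathbf f|-6h$. Then $h\ge d_6$ and $0\le\rho\le5$.

**Proposition 6.1.** *There is a distribution of the branches in which bin $i$ contains layer $i$ for $1\le i\le6$, and whose cost is at most*
$$N(\mathbf d)=Q(\mathbf f)+\frac{\rho(6-\rho)}{12}.$$

### (6.1) The budget.

We first describe an ideal process. Start with six bins of loads $d_1,\dots,d_6$. Add $d_7+\dots+d_t$ units one at a time, always to a lightest bin.

For $j\ge0$, let $\ell(j)$ be the largest real solution $\ell$ of
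$$\sum_{i\le6}\max(\ell-d_i,0)=j .$$
After $j$ units have been added, the lightest bin has load $\lfloor\ell(j)\rfloor$. The function $\ell$ is non-decreasing, and $\ell(j)\ge d_6+j/6$. The denominator of $\ell(j)$ is at most $6$.

We think of the units as the roots of layers $7,8,\dots$, in this order. Suppose that a unit is preceded by $j$ units, of which $y$ belong to its own layer. Its *budget* is $\lfloor\ell(j)\rfloor-y$. If $D_1^*,\dots,D_6^*$ are the final loads, then the total budget is
$$\sum_{i\le6}\binom{D_i^*}2-\sum_i\binom{d_i}2 .$$

We evaluate this number. Raising all six bins to load at least $h$ leaves exactly $\rho$ units. By the maximality of $h$, these do not suffice to raise all bins to $h+1$. So the bins with $d_i>h$ remain untouched. Of the other bins, $\rho$ end with load $h+1$ and the rest with load $h$. The total budget is therefore
$$\tfrac12\Bigl[(6-\rho)h^2+\rho(h+1)^2-\sum_if_i^2\Bigr]=N(\mathbf d).$$
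In particular, $N(\mathbf d)$ is an integer.

### (6.2) Proof of Proposition 6.1.

Put layer $i$ into bin $i$ for $i\le6$. This costs nothing. Then treat the layers $7,8,\dots$ in turn. Within each layer, place the branches by decreasing order $\nu$.

We charge to a branch the contribution of the pairs formed by one of its roots and a root placed earlier. Pairs inside a branch contribute zero. The charge is an integer, since it is a difference of valuations of resultants. We show that each branch can be placed so that its charge does not exceed the sum of the budgets of its roots.

Consider a branch of size $e$ and order $\nu$. Suppose that $j$ roots from layers beyond the sixth have been placed, $y$ of them from the current layer. Then
$$y\le j\qquad\text{and}\qquad y+e\le d_6 .$$
Write $\ell=\ell(j)$. The budget of the branch is at least
$$e(\lfloor\ell\rfloor-y)-\binom e2.\tag{7}$$

Let bin $i$ contain $x_i$ roots from earlier layers and $z_i$ roots from the current layer. Suppose that we place the branch in bin $i$. By Corollary 5.3, each of the $x_i$ roots contributes at most $e(\nu+\eta)$. The $z_i$ roots contribute zero. Each of the other $y-z_i$ roots of the current layer has valuation at least $\nu$, and so contributes at most $-e\nu$. Thus the charge is at most
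$$e\nu(x_i+z_i-y)+e\eta x_i.\tag{8}$$

Let $S$ be the set of $i\le6$ with $d_i\le\ell$. Then $|S|\,\ell=j+\sum_{i\in S}d_i$. Consequently, over $i\in S$,

- the average of $x_i+z_i$ is at most $\ell$;
- the average of $x_i$ is at most $\ell-y/|S|\le\ell-y/6$.

**Case $\nu\ge\frac12$.** Here $\eta=0$. Choose a bin with $x_i+z_i\le\lfloor\ell\rfloor$. Put $\gamma=\lfloor\ell\rfloor-y$, so that $\gamma\ge d_6-y\ge e$. By (7), (8) and $e\nu\le(e+1)/2$, the budget minus the charge is at least
$$(e-e\nu)\gamma-\binom e2\ \ge\ \frac{e-1}2\,e-\binom e2=0 .$$

**Case $\nu<\frac12$.** Put $\gamma=\ell-y$. From $\ell\ge d_6+j/6$ we get $\gamma\ge e+y/6$. Hence
$$\ell-y/6=\gamma+5y/6\le6\gamma-5e .$$
Averaging (8) over $S$, we find a bin for which the charge is at most
$$e\bigl[(\nu+6\eta)\gamma-5\eta e\bigr].$$
Since $\lfloor\ell\rfloor\ge\ell-\frac56$, the budget is at least $e\bigl[\gamma-\frac56-\frac{e-1}2\bigr]$. Using $\gamma\ge e$ and both inequalities in (6), the budget minus the charge is at least
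$$e\Bigl[\bigl(\tfrac12-\nu-\eta\bigr)e-\tfrac13\Bigr]\ \ge\ e\Bigl[\frac{(q-2)\,e}{2q^2}-\frac13\Bigr].$$
If $e\ge2q$, this is non-negative, because $q\ge3$. If $e=q$, it equals $q/6-1>-1$. Budget and charge are integers, so in both cases the charge does not exceed the budget. $\square$

### (6.3) The bound for indecomposable elements.

**Corollary 6.2.** *If $h=0$, then $\iota(\mathbf d)=0$. If $h\ge1$, then $\iota(\mathbf d)\le1+\lfloor Q(\mathbf f)\rfloor$.*

*Proof.* We may assume that indecomposable elements exist. (Otherwise, note that $Q(\mathbf f)\ge0$, since $f_i\le h\le|\mathbf f|/6$.) Propositions 4.2 and 6.1 give
$$\iota(\mathbf d)\le1+\delta(\mathbf D)+N(\mathbf d),$$
where $D_i\ge d_i$ for $i\le6$. We apply Lemma 2.2.

If $h=0$, then $\mathbf d$ has at most five non-zero entries. So $D_6=0$ and $N(\mathbf d)=0$, and we get $\iota(\mathbf d)=0$.

If $h\ge1$ and $\rho=0$, then $N(\mathbf d)=Q(\mathbf f)$, and $\delta(\mathbf D)\le0$ suffices.

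Let $\rho\ne0$. Then $\mathbf D$ is not constant. Otherwise $m/6$ would be an integer with $d_1\le m/6$, which forces $h=m/6$ and $\rho=0$. So $\iota(\mathbf d)\le N(\mathbf d)$. Since $0<\rho(6-\rho)/12<1$, the integer $N(\mathbf d)$ equals $1+\lfloor Q(\mathbf f)\rfloor$. $\square$

## 7. Proofs of the theorems.

### (7.1) Flat vectors.

Call a non-zero vector $\mathbf g\in\mathbb N_0^t$ *flat* if $g_i\le|\mathbf g|/6$ for all $i$. Non-zero cores are flat, and sums of flat vectors are flat. A flat vector has at least six non-zero entries. If it has exactly six, it is a multiple of the characteristic vector $\mathbf 1_I$ of a six-element set $I$, and $Q$ vanishes on it.

We have $Q(\mathbf g+\mathbf g')=Q(\mathbf g)+Q(\mathbf g')+B(\mathbf g,\mathbf g')$, where
$$B(\mathbf g,\mathbf g')=\sum_ig_i'\bigl(\tfrac16|\mathbf g|-g_i\bigr)$$
is symmetric and bilinear. It is non-negative if $\mathbf g$ is flat and $\mathbf g'\ge0$.

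**Lemma 7.1.** (a) *If $\mathbf g$ is flat and $\mathbf g\le\mathbf d$, then $\mathbf g\le\mathbf f$ and $Q(\mathbf g)\le Q(\mathbf f)$.*

(b) *If $\mathbf g$ and $\mathbf g'$ are flat, then $B(\mathbf g,\mathbf g')\ge1$, unless both are multiples of the same $\mathbf 1_I$.*

*Proof.* (a) Put $h'=\lfloor|\mathbf g|/6\rfloor$. Then $g_i\le\min(d_i,h')$, so $\sum_i\min(d_i,h')\ge6h'$. Hence $h'\le h$ and $\mathbf g\le\mathbf f$. Moreover,
$$2Q(\mathbf f)-2Q(\mathbf g)=B(\mathbf f+\mathbf g,\ \mathbf f-\mathbf g)\ge0 .$$

(b) If $6$ does not divide $|\mathbf g|$, then $B(\mathbf g,\mathbf g')\ge|\mathbf g'|/6\ge1$. The same holds with the roles exchanged. In the remaining case, $B(\mathbf g,\mathbf g')$ is a non-negative integer. If it is zero, then $g_i=|\mathbf g|/6$ on the support of $\mathbf g'$, and conversely. So both vectors are multiples of the same $\mathbf 1_I$. $\square$

### (7.2) Proof of Theorem 1.3.

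The lower bounds come from Proposition 3.1. For $t_0\ge7$, apply it to the core $\mathbf f$. For $t_0=6$, the number $h$ is the smallest non-zero entry, and we apply it to $h$ copies of $\mathbf 1_I$, where $I$ is the support of $\mathbf d$.

For the upper bounds, consider a decomposition of $\mathbf d$ as in (2). Let $\mathbf g^{(1)},\dots,\mathbf g^{(c)}$ be the non-zero cores of its terms. By Corollary 6.2, we have to bound
$$\Sigma=\sum_j\bigl(1+\lfloor Q(\mathbf g^{(j)})\rfloor\bigr).$$
If $t_0\le5$, then $c=0$ and $\Sigma=0$. Assume that $c\ge1$, and put $\mathbf g=\sum_j\mathbf g^{(j)}$. This vector is flat, and $\mathbf g\le\mathbf f$ by Lemma 7.1(a).

Suppose first that all $\mathbf g^{(j)}$ are multiples of the same $\mathbf 1_I$. This is automatic for $t_0=6$. Then $\mathbf g=h'\mathbf 1_I$ and $\Sigma=c\le h'\le h$, which settles the case $t_0=6$. If $t_0\ge7$, we can add to $\mathbf g$ an entry $1$ outside $I$ and remain below $\mathbf d$. The resulting vector is flat, and $Q$ takes the value $h'-\frac5{12}$ on it. By Lemma 7.1(a), $\Sigma\le h'\le1+\lfloor Q(\mathbf f)\rfloor$.

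Otherwise, either $c=1$, or we can order the $\mathbf g^{(j)}$ so that the first two are not multiples of the same $\mathbf 1_I$. Add the vectors one at a time. By Lemma 7.1(b), the cross term $B$ is at least $1$ at each step. So
$$Q(\mathbf g)\ge\sum_jQ(\mathbf g^{(j)})+c-1,$$
and $\Sigma\le1+\lfloor Q(\mathbf g)\rfloor\le1+\lfloor Q(\mathbf f)\rfloor$. $\square$

### (7.3) Proof of Theorem 1.1.

Let $\mathbf g(u)\in\mathbb N_0^n$ have sum $u$ and entries differing by at most one. It maximizes $Q$ among the vectors in $\mathbb N_0^n$ with sum $u$. The sum of the squares of its entries is $(u^2+r(n-r))/n$. So the asserted value of $\mu(n,u)$ is
$$M(u)=1+\lfloor Q(\mathbf g(u))\rfloor .$$

The number $\sum_{j<u}\lfloor j/n\rfloor$ counts the pairs in the same class when $u$ objects are divided evenly into $n$ classes. Comparing six classes with $n$ classes, as in (6.1), gives
$$M(u)=\sum_{j=0}^{u-1}\Bigl(\Bigl\lfloor\frac j6\Bigr\rfloor-\Bigl\lfloor\frac jn\Bigr\rfloor\Bigr)+\begin{cases}1&\text{if }6\mid u,\\0&\text{otherwise.}\end{cases}$$
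Since $n\ge7$, all terms are non-negative, and those with $j$ a positive multiple of $6$ are positive. Hence $M$ is non-decreasing, $M(u)\ge\lfloor u/6\rfloor$, and $M(u)=0$ for $u\le5$.

Let $\mathbf d\in\mathbb N_0^n$ have sum $u$. By Theorem 1.3, either $\mu(\mathbf d)\le\lfloor u/6\rfloor$, or
$$\mu(\mathbf d)=1+\lfloor Q(\mathbf f)\rfloor\le M(|\mathbf f|).$$
In both cases $\mu(\mathbf d)\le M(u)$. For $u\ge6$, Proposition 3.1 gives $\mu(\mathbf g(u))\ge M(u)$. Now apply (1). $\square$

### (7.4) Proof of Theorem 1.2.

The bound $\mu(n,u)$ holds by definition. Passing to annihilators in the dual of $V$ gives the bound $\mu(n,w)$.

Let $PV$ be the projective cover of $V$, and let $\Omega V$ be the kernel of $PV\to V$; it has dimension $\omega$. To $U\subseteq V$ we attach the pair $(\Omega V,\widetilde U)$, where $\widetilde U\subseteq PV$ is the preimage of $U$. Conjugate subspaces give isomorphic pairs, since automorphisms of $V$ lift to $PV$.

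Conversely, $PV$ is an injective $\Lambda$-module, so an isomorphism between two of its submodules extends to an automorphism. Hence an isomorphism $(\Omega V,\widetilde U)\to(\Omega V,\widetilde U')$ yields an automorphism of $V$ which maps $U$ to $U'$. Only finitely many isomorphism types of modules $\widetilde U$ occur. By (2.1), we obtain the bound $\mu(n,\omega)$.

The second inequality of the theorem follows from Theorem 1.1. $\square$

## 8. Questions.

### (8.1) Positive characteristic.

The number $\mu(\mathbf d)+\dim P$ is the dimension of a fibre of a scheme of finite type over $\mathbb Z$. Hence Theorem 1.3 also holds in characteristic $p$, provided $p$ is large with respect to $m$. The argument of Section 5 uses Puiseux series and derivations, and does not cover small $p$. Is the formula valid in every characteristic?

### (8.2) Fixing the support.

Theorem 1.1 is exact when $n$ and $|U|$ are prescribed. Theorem 1.2 is only an upper bound when the support in $\mathbb T(n)$ is prescribed as well. What is the number of parameters for a given vector $(u,w,b)$?

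## Essential References (for proofs).

[RS] C. M. Ringel, M. Schmidmeier, *Invariant subspaces of nilpotent operators. Level, mean, and colevel: the triangle $\mathbb T(n)$,* arXiv preprint (2024).

[RS1] C. M. Ringel, M. Schmidmeier, *Invariant subspaces of nilpotent linear operators. I,* J. reine angew. Math. 614 (2008), 1–52; arXiv:math/0608666.

[RS2] C. M. Ringel, M. Schmidmeier, *The Auslander–Reiten translation in submodule categories,* Trans. Amer. Math. Soc. 360 (2008), 691–716.

## Additional References (history, sources of ideas).

[DL] J. Denef, F. Loeser, *Germs of arcs on singular algebraic varieties and motivic integration,* Invent. Math. 135 (1999).

[DR] V. Dlab, C. M. Ringel, *The module theoretical approach to quasi-hereditary algebras,* London Math. Soc. Lecture Note Ser. 168 (1992).

[G] R. L. Graham, *Bounds on multiprocessing timing anomalies,* SIAM J. Appl. Math. 17 (1969).

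[GKM] M. Goresky, R. Kottwitz, R. MacPherson, *Codimensions of root valuation strata,* Pure Appl. Math. Q. 5 (2009).

[H] G. Higman, *Enumerating $p$-groups. I: Inequalities,* Proc. London Math. Soc. (3) 10 (1960).

[HR] L. Hille, G. Röhrle, *A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical,* Transform. Groups 4 (1999).

[JR] U. Jürgens, G. Röhrle, *MOP – algorithmic modality analysis for parabolic group actions,* Experiment. Math. 11 (2002).

[K] V. Kac, *Root systems, representations of quivers and invariant theory,* Lecture Notes in Math. 996 (1983).

[KLM] D. Kussin, H. Lenzing, H. Meltzer, *Invariant subspaces of nilpotent operators and weighted projective lines,* J. reine angew. Math. 685 (2013).

[L] M. Y. Lim, *Maximizing the sum of arcs and chains in 3-noncrossing set partitions,* arXiv:2612.04923.

[PR] V. L. Popov, G. Röhrle, *On the number of orbits of a parabolic subgroup on its unipotent radical,* Austral. Math. Soc. Lect. Ser. 9 (1997).

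[PS] I. Pak, A. Soffer, *On Higman's $k(U_n(q))$ conjecture,* arXiv:1507.00411.

[Rö] G. Röhrle, *A note on the modality of parabolic subgroups,* Indag. Math. 8 (1997).

[RW] F. Richman, E. A. Walker, *Valuated groups,* J. Algebra 56 (1979).

[Sc] K. Schlegel, *A solution to the Birkhoff problem,* arXiv:2611.20099.

[So] A. Soffer, *Upper bounds on the number of conjugacy classes in unitriangular groups,* arXiv:1411.5389.

[V] E. B. Vinberg, *The Weyl group of a graded Lie algebra,* Math. USSR Izv. 10 (1976).
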